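\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmrk}[thm]{Remark}

\title[Definiteness of the Timed-Hausdorff Distance]{A Short Proof that the Intrinsic Timed-Hausdorff Distance is Definite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sakovich and Sormani showed that their intrinsic timed-Hausdorff distance is definite, both for compact timed-metric-spaces and for causally-null-compactifiable space-times. We give a simpler proof of both statements. The first reduces to a single identity between two maps, obtained from Tychonoff's theorem. The second is proven directly, without the theorems of Hawking and Levichev on causal bijections, and the argument is the same in every dimension.
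\end{abstract}

\maketitle

\section{{\bf Introduction}}

A distance between space-times can be used to define their convergence only if limits are unique, so one needs to know when the distance vanishes. Sakovich-Sormani \cite{SS} convert a space-time, $(N,g)$, into a timed-metric-space, $(\bar N,\hat d_g,\tau_g)$, by means of the cosmological time of Andersson-Galloway-Howard \cite{AGH} and the null distance of Sormani-Vega \cite{SV}. They compare such spaces using the intrinsic timed-Hausdorff distance, $d_{\tau-H}$, and write $d_{S-\tau-H}$ for the resulting distance between space-times. The definitions are recalled in Section~\ref{sect:back}. Their main result is the following.

\begin{thm}[{\cite[Theorem 5.14]{SS}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Two compact timed-metric-spaces satisfy
\[
d_{\tau-H}\big((X,d_X,\tau_X),(Y,d_Y,\tau_Y)\big)=0
\]
iff there is a distance and time preserving bijection $F:X\to Y$.
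\item[(ii)] Two causally-null-compactifiable space-times satisfy
\[
d_{S-\tau-H}\big((N_1,g_1),(N_2,g_2)\big)=0
\]
iff there is a time preserving Lorentzian isometry $F:N_1\to N_2$.
\end{enumerate}
\end{thm}

In \cite{SS}, part (i) is proven by constructing almost isometries and applying an Arzel\`a-Ascoli theorem for discontinuous maps due to Gromov and Grove-Petersen \cite{GP}. The later papers of Che-Perales-Sormani \cite{CPS} and Che-Perales \cite{CP} quote the result from \cite{SS}. Part (ii) is deduced from the isometry theorem \cite[Theorem 1.3]{SSNull}. That theorem, like its extension by Meco-Sakovich-Sormani \cite{MSS}, rests on the theorem of Hawking and Levichev that causal bijections are smooth and conformal \cite{HKM,Lev}, which holds only in dimension at least three. The proof given here uses none of these results.

In Section~\ref{sect:metric} we prove (i) by finding maps $F:X\to Y$ and $G:Y\to X$ such that
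\begin{equation}\label{eq:key}
d_Y(F(x),y)=d_X(x,G(y))\qquad\forall\,x\in X,\ y\in Y.
\end{equation}
This identity alone makes $F$ a distance preserving bijection. It involves one value of each map at a time, so it passes to pointwise limits, and no uniform convergence is needed. Measuring the Gromov-Hausdorff distance with two maps and the defect in \eqref{eq:key} is an idea of Kalton-Ostrovskii \cite{KO}. Using Tychonoff's theorem in place of a diagonal argument, such as the one in \cite[Theorem 7.3.30]{BBI}, is a standard device.

In Section~\ref{sect:Lor} we prove (ii). We first check that a distance and time preserving bijection of the completions carries $N_1$ onto $N_2$, a point which is not discussed in \cite{SS}. We then observe that preserving time makes a causal bijection locally Lipschitz. So Rademacher's theorem can take the place of the Hawking-Levichev theorem, and dimension two needs no separate treatment.

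Some ingredients of that section have appeared before. Fixing the conformal factor by means of the cosmological time is the idea of \cite{SSNull}. The Lipschitz estimate is close to the bi-Lipschitz bounds of Burtscher and Garc\'ia-Heveling \cite{BGH}. Braun \cite{Braun} has shown by elliptic methods that time-oriented bi-Lipschitz maps which are isometric almost everywhere are regular, even for H\"older metrics; the case we need has an elementary proof, which we include. Our last step is the classical argument with distance coordinates, in the Lorentzian form given by Bykov-Minguzzi \cite[Theorem 23]{BM}.

\section{{\bf Background}}\label{sect:back}

\subsection{{\bf Review of the Intrinsic Timed-Hausdorff Distance}}

A {\bf compact timed-metric-space}, $(X,d,\tau)$, is a nonempty compact metric space with a $1$-Lipschitz function $\tau:X\to\mathbb R$. A map $F:X\to Y$ is {\bf time preserving} if $\tau_Y\circ F=\tau_X$. Each dense sequence $(x_i)$ in $X$ defines a {\bf timed-Fr\'echet map}
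\[
\kappa_X:X\to\ell^\infty,\qquad \kappa_X(x)=\big(\tau(x),d(x_1,x),d(x_2,x),\dots\big).
\]
It is distance preserving, because every coordinate is $1$-Lipschitz and $|d(x_i,x)-d(x_i,x')|$ is close to $d(x,x')$ when $x_i$ is close to $x$. The distance $d_{\tau-H}$ between $X$ and $Y$ is the infimum, over all timed-Fr\'echet maps, of the Hausdorff distance between $\kappa_X(X)$ and $\kappa_Y(Y)$ in $\ell^\infty$.

\subsection{{\bf Review of Cosmological Time and the Null Distance}}

A space-time, $(N,g)$, is a smooth connected time-oriented Lorentzian manifold without boundary. Causal curves are piecewise smooth on compact intervals. We write $q\le p$ for $p\in J^+(q)$, $q\ll p$ for $p\in I^+(q)$, and $|v|=|g(v,v)|^{1/2}$ for causal vectors. For $q\le p$, the Lorentzian distance $d_g(q,p)$ is the supremum of the lengths of future causal curves from $q$ to $p$. It is positive iff $q\ll p$, and it satisfies the reverse triangle inequality.

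The {\bf cosmological time}, $\tau_g(p)=\sup_{q\le p}d_g(q,p)$, is positive, and the reverse triangle inequality gives
\begin{equation}\label{eq:steep}
\tau_g(p)\ge\tau_g(q)+d_g(q,p)\qquad\textrm{whenever } q\le p.
\end{equation}
It is {\bf regular} if it is finite and tends to $0$ toward the past along every past inextendible causal curve. The {\bf null distance}, $\hat d_g(p,q)$, is the infimum of $\sum_i|\tau_g(p_i)-\tau_g(p_{i-1})|$ over finite chains from $p$ to $q$ in which consecutive points are causally related. We use the following basic properties.

\begin{thm}\label{thm:back}
Suppose $\tau_g$ is regular.
\begin{enumerate}
\item[(a)] $N$ is globally hyperbolic, and $\tau_g$ is locally Lipschitz and strictly increasing along future causal curves.
\item[(b)] Every $p\in N$ has a {\bf generator}: a future timelike unit speed geodesic $\gamma:(0,\tau_g(p)]\to N$ ending at $p$ with $\tau_g(\gamma(t))=t$.
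\item[(c)] Every point has a coordinate neighborhood and a constant $C$ such that the Euclidean distance satisfies $|z-x|\le C(\tau_g(z)-\tau_g(x))$ for all $x\le z$ in that neighborhood.
\item[(d)] $\hat d_g$ is a metric inducing the manifold topology, and $\tau_g$ is $1$-Lipschitz with respect to it.
\end{enumerate}
\end{thm}

Parts (a) and (b) are in \cite[Theorem 1.2]{AGH}. Parts (c) and (d) are in \cite{SV}; for this form of the anti-Lipschitz property (c), see also \cite[Section 1]{BGH}.

A space-time is {\bf causally-null-compactifiable} if $\tau_g$ is bounded and regular, the metric completion $\bar N$ of $(N,\hat d_g)$ is compact, and
\begin{equation}\label{eq:encode}
q\le p\iff\tau_g(p)-\tau_g(q)=\hat d_g(p,q)\qquad\forall\,p,q\in N.
\end{equation}
For two such space-times, $d_{S-\tau-H}$ is the distance $d_{\tau-H}$ between the spaces $(\bar N_i,\hat d_{g_i},\tau_{g_i})$, with the times extended by continuity.

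\subsection{{\bf Review of the Local Lorentzian Distance}}

The following facts are standard; see \cite[Chapters 5 and 14]{ON}. In a globally hyperbolic space-time, $d_g$ is finite and continuous. Every point has an open neighborhood $V$ which is causally convex and lies in a convex normal neighborhood. Call such a $V$ {\bf simple}. For distinct $q,x\in V$, we have $q\le x$ (respectively $q\ll x$) iff $\exp_q^{-1}x$ is future causal (respectively future timelike), and then
\[
d_g(q,x)=|\exp_q^{-1}x|=|\exp_x^{-1}q|.
\]
In particular $d_g(q,\cdot)$ is smooth on $V\cap I^+(q)$, and by the Gauss lemma its gradient at $x$ is a nonzero multiple of $\exp_x^{-1}q$. Also, if a curve $c$ has a future timelike right derivative $w$ at $t$, then
\begin{equation}\label{eq:speed}
d_g(c(t),c(t+h))=h|w|+o(h)\qquad\textrm{as } h\downarrow0.
\end{equation}
The same holds for $d_g(c(t-h),c(t))$ when $w$ is a left derivative.

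\section{{\bf Definiteness for Timed-Metric-Spaces}}\label{sect:metric}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $F$ is a distance and time preserving bijection, then dense sequences $(x_i)$ and $(F(x_i))$ define timed-Fr\'echet maps with the same image. So $d_{\tau-H}=0$.

Conversely, suppose $d_{\tau-H}=0$. For $\epsilon>0$, let $K_\epsilon\subset Y^X\times X^Y$ be the set of pairs of maps $(F,G)$ such that, for all $x\in X$ and $y\in Y$,
\[
|d_Y(F(x),y)-d_X(x,G(y))|\le2\epsilon
\quad\textrm{and}\quad
|\tau_Y(F(x))-\tau_X(x)|\le\epsilon.
\]
To see that $K_\epsilon$ is nonempty, take timed-Fr\'echet maps whose images are at Hausdorff distance less than $\epsilon$, and choose $F(x)$ and $G(y)$ with
\[
\|\kappa_Y(F(x))-\kappa_X(x)\|_\infty<\epsilon
\quad\textrm{and}\quad
\|\kappa_Y(y)-\kappa_X(G(y))\|_\infty<\epsilon.
\]
The first condition follows from the triangle inequality, since $\kappa_X$ and $\kappa_Y$ preserve distances. The second follows from the first coordinate.

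The sets $K_\epsilon$ are nested and closed in the product topology, and $Y^X\times X^Y$ is compact by Tychonoff's theorem. So some pair $(F,G)$ lies in all of them. Then $F$ preserves time and \eqref{eq:key} holds. In \eqref{eq:key}, the choice $y=F(x)$ gives $G(F(x))=x$, the choice $x=G(y)$ gives $F(G(y))=y$, and the choice $y=F(x')$ then gives $d_Y(F(x),F(x'))=d_X(x,x')$.
\end{proof}

\section{{\bf Definiteness for Space-Times}}\label{sect:Lor}

We derive Theorem~\ref{thm:main}(ii) from a lemma and a proposition. Write $\tau_i=\tau_{g_i}$ for the cosmological times and $d_i=d_{g_i}$ for the Lorentzian distances.

\subsection{{\bf Recovering the Manifold}}

\begin{lem}\label{lem:interior}
If $N_1$ and $N_2$ are causally-null-compactifiable, then every distance and time preserving bijection $\bar N_1\to\bar N_2$ maps $N_1$ onto $N_2$.
\end{lem}

\begin{proof}
Use the bijection to identify both completions with one space, $(X,d,\tau)$. Each $N_i$ is dense in $X$ and locally compact, hence open in $X$. By \eqref{eq:encode}, the two causal relations agree on $N_1\cap N_2$.

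Let $p\in N_1$. We can choose points $p_k\in N_1\cap N_2$ converging to $p$, with $p\ll p_{k+1}\ll p_k$ in $N_1$. Indeed $N_2$ is dense, and $I^+(p)\cap I^-(p_k)$ is an open set with $p$ in its closure. Then $p_{k+1}\le p_k$ in $N_2$ as well, so there is a past directed causal curve in $N_2$ which runs through $p_1,p_2,\dots$ in turn. Along this curve $\tau>\tau(p)>0$, so by regularity it has a past endpoint in $N_2$. That endpoint is $\lim p_k=p$. Thus $N_1\subset N_2$, and by symmetry $N_1=N_2$.
\end{proof}

\subsection{{\bf Recovering the Metric Tensor}}

\begin{prop}\label{prop:rigid}
Let $(N_1,g_1)$ and $(N_2,g_2)$ have regular cosmological times, and let $F:N_1\to N_2$ be a time preserving homeomorphism such that $q\le p$ iff $F(q)\le F(p)$. Then $F$ is a diffeomorphism and $F^*g_2=g_1$.
\end{prop}

\begin{proof}
The manifolds are homeomorphic, so they have the same dimension, $n$. The hypotheses are symmetric, so each step below also applies to $F^{-1}$.

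\smallskip
\noindent{\bf Step 1: $F$ is locally Lipschitz.}
Work in charts about $p$ and $F(p)$. Fix a coordinate vector $e$ so far inside the future cone at $p$ that $e+w$ is future timelike near $p$ for every $w$ of Euclidean norm at most one. For $x,y$ near $p$, put $z=x+|x-y|\,e$. The straight segments to $z$ show that $x,y\le z$, so $F(x),F(y)\le F(z)$. Theorem~\ref{thm:back}(c) in $N_2$ and Theorem~\ref{thm:back}(a) in $N_1$ now give
\begin{align*}
|F(x)-F(y)|&\le|F(z)-F(x)|+|F(z)-F(y)|\\
&\le C\big(2\tau_1(z)-\tau_1(x)-\tau_1(y)\big)\le C'|x-y|.
\end{align*}

\smallskip
\noindent{\bf Step 2: $dF$ is a time-oriented isometry almost everywhere.}
Locally Lipschitz maps between $n$-manifolds preserve sets of measure zero. So by Rademacher's theorem almost every $p$ is {\em good}, meaning that $F$ is differentiable at $p$ and $F^{-1}$ is differentiable at $F(p)$. Let $p$ be good, so that $A=dF_p$ is invertible. If $v$ is future causal, then so is
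\[
\exp_{F(p)}^{-1}F(\exp_p hv)=hAv+o(h)
\]
for small $h>0$, and hence so is $Av$. The same holds for $A^{-1}$. Thus $A$ maps the future cone onto the future cone, and so preserves null and timelike vectors.

Let $\gamma$ be a generator of $p$, and put $t=\tau_1(p)$, $u=\gamma'(t)$ and $\lambda=|Au|>0$. The form $A^*g_2$ vanishes on the null vectors $u\pm w$ for all unit $w\perp u$, which gives $A^*g_2=\lambda^2g_1$. Since $F$ preserves time, \eqref{eq:steep} and \eqref{eq:speed} give
\[
h=\tau_2(F(p))-\tau_2\big(F(\gamma(t-h))\big)\ge d_2\big(F(\gamma(t-h)),F(p)\big)=\lambda h+o(h).
\]
So $\lambda\le1$. The same argument for $F^{-1}$ gives $1/\lambda\le1$, so $A^*g_2=g_1$.

\smallskip
\noindent{\bf Step 3: If $q\ll x$ lie in a simple set $V$, then $d_2(F(q),F(x))\ge d_1(q,x)$.}
Use polar coordinates $x=c_u(t)=\exp_q(tu)$ on $V\cap I^+(q)$. Here $u$ is a future unit timelike vector, $t=d_1(q,x)$, and for each $u$ the parameter $t$ ranges over an interval $(0,T_u)$. By Fubini's theorem, for almost every $u$ the point $c_u(t)$ is good for almost every $t$. Fix such a $u$ and let $f(t)=d_2\big(F(q),F(c_u(t))\big)$. For $h>0$, the reverse triangle inequality gives
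\[
f(t+h)-f(t)\ge d_2\big(F(c_u(t)),F(c_u(t+h))\big)\ge0.
\]
When $c_u(t)$ is good, the middle term is $h+o(h)$ by Step 2 and \eqref{eq:speed}. Thus $f$ is nonnegative and nondecreasing, with $f'\ge1$ almost everywhere, so $f(t)\ge\int_0^tf'\ge t$. This proves the claim for a dense set of $x\in V\cap I^+(q)$, and the rest follow by continuity.

\smallskip
\noindent{\bf Step 4: $F$ is smooth.}
Let $p\in N_1$, take simple neighborhoods $V_1$ of $p$ and $V_2$ of $F(p)$, and put $W=V_1\cap F^{-1}(V_2)$. If $q\ll x$ in $W$, then Step 3 shows that $F(q)\ll F(x)$. Applying Step 3 to $F^{-1}$ as well, we get
\begin{equation}\label{eq:dist}
d_2(F(q),F(x))=d_1(q,x).
\end{equation}
The set $W\cap I^-(p)$ is open and nonempty, so it contains points $q_1,\dots,q_n$ for which the vectors $\exp_{F(p)}^{-1}F(q_a)$ form a basis. The functions $d_2(F(q_a),\cdot)$ are smooth near $F(p)$ and have independent gradients there, so they form a chart. By \eqref{eq:dist}, the components of $F$ in this chart are the functions $d_1(q_a,\cdot)$, which are smooth near $p$.

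So $F$ and $F^{-1}$ are smooth. The identity $F^*g_2=g_1$ holds almost everywhere by Step 2, and therefore everywhere.
\end{proof}

\subsection{{\bf Completing the Proof}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose $d_{S-\tau-H}=0$. By part (i) and Lemma~\ref{lem:interior}, there is a bijection $F:N_1\to N_2$ preserving null distance and time. It is a homeomorphism by Theorem~\ref{thm:back}(d), and it preserves the causal relation in both directions by \eqref{eq:encode}. By Proposition~\ref{prop:rigid} it is a Lorentzian isometry.

Conversely, a time preserving Lorentzian isometry matches the chains in the definition of the null distance and preserves their sums. So it preserves null distances, and extends to a distance and time preserving bijection of the completions. By part (i), $d_{S-\tau-H}=0$.
\end{proof}

\begin{rmrk}
In (ii) one may equally ask for a time-oriented isometry. Such an isometry preserves Lorentzian distances, and hence cosmological time. Conversely, a time preserving isometry is time-oriented by Theorem~\ref{thm:back}(a).
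\end{rmrk}

\end{document}
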